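\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\title[Cubic corrections for the Beta random walk]{A short proof of the
cubic corrections of large deviations for the Beta random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oviedo, Panizo and Ram\'\i rez showed that the quenched large deviation
probabilities of the Beta random walk with parameters $\alpha,\beta>0$ have
GUE Tracy--Widom corrections, in the directions indexed by
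$0<\theta<\min\{0.5,\,0.72\alpha\}$. We give a short proof of this theorem.
It rests on two elementary inequalities and one dominated convergence
argument, and it also covers the intermediate disorder regime. A separate
application of the maximum principle extends the theorem to all
$\alpha,\beta>0$ and $0<\theta<1/2$.
\end{abstract}

\maketitle

\section{Introduction}

The Beta random walk is a nearest neighbour walk on $\mathbb Z$ whose
probabilities of stepping to the right are i.i.d.\ Beta$(\alpha,\beta)$
variables indexed by space and time. It satisfies a quenched large deviation
principle by \cite{RSY13}. Barraquand and Corwin \cite{BC17} introduced the
model and expressed the Laplace transform of its quenched tail probabilities
as a Fredholm determinant. They conjectured GUE Tracy--Widom corrections of
order $t^{1/3}$ in all the atypical directions $x(\theta)$, $\theta>0$, and
proved this for $\alpha=\beta=1$ and $\theta<1/2$. Korotkikh \cite{K22}
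allowed $\alpha=1$ with any $\beta>0$. Oviedo, Panizo and Ram\'\i rez
\cite{OPR22} treated all $\alpha,\beta>0$ for
$\theta<\min\{0.5,\,0.72\alpha\}$, as well as parameters that grow with time.
For general environments, Tracy--Widom fluctuations close to the axis were
recently obtained in \cite{GRSZ26}.

The proof in \cite{OPR22} is long for two reasons. First, it shows that the
real part of a phase function $h$ is monotone along a circle and along a
vertical line, and it determines the sign of a combination of $h'''$ and
$h''''$. This takes many polygamma estimates and a case analysis with
numerical constants. Second, the determinant is localized near the critical
point through several truncations and deformations of the contours.

In this article we start from the same determinant and avoid both
difficulties. On the circle we bound the values of $\Re h$ instead of its
derivative. After an exact cancellation and a shift of a summation index, the
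bound becomes a comparison of two sums (Section~\ref{s:circle}). All other
bounds on $h$ follow from one tangent line inequality
(Lemma~\ref{l:concave}). Finally, once the vertical line is moved slightly to
the right, the rescaled kernel has an integrable bound on the whole contour,
so no localization is needed (Section~\ref{s:prop}).

Several ideas are borrowed. The phase function, the circle and the vertical
line come from \cite{BC17}. Convexity is used to study $h'''$ and the vertical
line in \cite{BC17,OPR22}, and Lemma~\ref{l:concave} replaces those arguments
by the classical proof of Karamata's inequality. The cancellation on the
circle is an integrated form of the subtraction of trigamma functions in
\cite[Section 3.9]{OPR22}. The passage from Laplace transforms to distribution
functions and the identification of the limit are standard; see \cite{BCF14}.
Finding a contour from the level sets of $\Re h$, as we do in
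Section~\ref{s:small}, follows an idea used by Barraquand and Rychnovsky
\cite{BR20} for sticky Brownian motions.

\section{Main results}

Let $(B_{x,t})_{x\in\mathbb Z,\,t\ge0}$ be i.i.d.\ Beta$(\alpha,\beta)$
variables, with joint law $\mathbb P_{\alpha,\beta}$. Given this environment,
the walk $(X_t)$ starts at $0$. From the site $x$ at time $t$ it steps to
$x+1$ with probability $B_{x,t}$, and to $x-1$ otherwise. We write $P_\omega$
for its quenched law and set $P_\omega(t,x)=P_\omega(X_t\ge x)$ for $x\in\R$.

Let $\Psi=\Gamma'/\Gamma$, $\Psi_k=\Psi^{(k)}$ and $\nu=\alpha+\beta$. For
$\theta>0$ put
\begin{equation}\label{e:p}
p=\frac{\Psi_1(\theta+\alpha)-\Psi_1(\theta+\nu)}
{\Psi_1(\theta)-\Psi_1(\theta+\nu)}\in(0,1),\qquad q=1-p.
\end{equation}
In this notation the direction, the rate and the scale of \cite{BC17,OPR22}
are
\begin{gather*}
x(\theta)=1-2p,\qquad
I(x(\theta))=p\Psi(\theta)+q\Psi(\theta+\nu)-\Psi(\theta+\alpha),\\
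2\sigma(\theta)^3=\Psi_2(\theta+\alpha)-p\Psi_2(\theta)-q\Psi_2(\theta+\nu).
\end{gather*}
We will see that $\sigma=\sigma(\theta)>0$. The GUE Tracy--Widom distribution
function is the continuous function
$F_{GUE}(y)=\det(I-K_{Ai})_{L^2(y,\infty)}$, where
\begin{equation}\label{e:airy}
K_{Ai}(s,s')=\int_{W}\frac{dw}{2\pi i}\int_{1+i\R}\frac{d\xi}{2\pi i}\,
\frac{e^{\xi^3/3-s\xi}}{e^{w^3/3-s'w}}\,\frac1{\xi-w}.
\end{equation}
Here $W$ consists of the two rays from $0$ with arguments $\pm2\pi/3$, and
both contours are oriented upwards.

\begin{theorem}\label{t:one}
Let $\alpha,\beta>0$ and $0<\theta<1/2$. For every $y\in\R$,
\[
\lim_{t\to\infty}\mathbb P_{\alpha,\beta}\left(
\frac{\log P_\omega(t,x(\theta)t)+I(x(\theta))t}{t^{1/3}\sigma(\theta)}\le y
\right)=F_{GUE}(y).
\]
\end{theorem}

Theorem 2.1 of \cite{OPR22} is the case $\theta<\min\{0.5,\,0.72\alpha\}$.
Section~\ref{s:proof} contains the complete proof for
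$\theta<\min\{1/2,\alpha\}$, which includes that case.

Our second result lets the parameters depend on the terminal time $t$, so that
$p$, $x(\theta)$, $I$ and $\sigma$ depend on $t$ too. Write
$\mathfrak g(\alpha,\beta)=\beta/(\alpha(\alpha+\beta))$, and let
$\delta_t\in[0,1)$ be the fractional part of $pt$.

\begin{theorem}\label{t:two}
Let $0<\theta<1/2$. Suppose that $\liminf_{t\to\infty}\alpha_t>\theta$ and
$t\,\mathfrak g(\alpha_t,\beta_t)\to\infty$. For every $y\in\R$,
\[
\lim_{t\to\infty}\mathbb P_{\alpha_t,\beta_t}\left(
\frac{\log P_\omega(t,x(\theta)t)+I(x(\theta))t
+\delta_t\log(\alpha_t+\beta_t)}{t^{1/3}\sigma(\theta)}\le y
\right)=F_{GUE}(y).
\]
\end{theorem}

This is the intermediate disorder result \cite[Theorem 2.2]{OPR22}, with the
rounding of $x(\theta)t$ taken into account. The term containing $\delta_t$
does not appear there. It vanishes when $x(\theta)t$ is a site that the walk
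can occupy at time $t$. It is negligible when
$\log(\alpha_t+\beta_t)=o\big((t\,\mathfrak g(\alpha_t,\beta_t))^{1/3}\big)$,
as in the power law examples of \cite{OPR22}. It cannot always be dropped: if
$\beta_t=e^t$ and $\alpha_t\in[\sqrt t,2\sqrt t]$ is chosen so that
$\delta_t=1/2$, this term has order $t$, while $t^{1/3}\sigma$ has order
$t^{1/6}$. We do not treat $\theta\ge1/2$ or the perturbative results of
\cite{OPR22}.

In Section~\ref{s:proof} we prove the two theorems together, except for the
choice of a contour when $\alpha\le\theta$, which is made in
Section~\ref{s:small}. Throughout, $\theta\in(0,1/2)$ and $y\in\R$ are fixed
and $t$ is large. The letters $c,C$ denote positive constants that may change
from line to line and do not depend on $t$ or on the integration variables.

\section{Proof of Theorems \ref{t:one} and \ref{t:two}}\label{s:proof}

We work under one of the following assumptions.
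\begin{itemize}
\item[(A)] The parameters may depend on $t$, but $\alpha\ge\alpha_0$ for some
fixed $\alpha_0>\theta$, and $tp\to\infty$.
\item[(B)] The parameters are fixed and $\alpha\le\theta$.
\end{itemize}
Together they cover Theorem~\ref{t:one}. Theorem~\ref{t:two} falls under (A).
Indeed, $\Psi_1(z)=\sum_{n\ge0}(z+n)^{-2}$, so comparison with an integral
gives, for $\alpha>\theta$,
\[
p\,\Psi_1(\theta)\ge\Psi_1(\theta+\alpha)-\Psi_1(\theta+\nu)
\ge\frac1{\theta+\alpha}-\frac1{\theta+\nu}
\ge\frac{\mathfrak g(\alpha,\beta)}4.
\]

\subsection{Reduction to the Laplace transform}

Set $a=\lfloor pt\rfloor$ and $\delta=pt-a$. The event $X_t\ge x(\theta)t$
says that the walk makes at most $pt$ steps to the left. Hence
$P_\omega(t,x(\theta)t)=P_\omega(t,t-2a)$. Define
\begin{gather*}
\eps=\frac1{t^{1/3}\sigma},\qquad
M=tI(x(\theta))+(1-\delta)\Psi(\theta)+\delta\Psi(\theta+\nu),\\
Y_t=\eps\big(\log P_\omega(t,t-2a)+M\big),\qquad u=-e^{M-y/\eps}.
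\end{gather*}
We show in \eqref{e:scale} that $\eps\to0$. The quantity
$M-tI(x(\theta))-\delta\log\nu$ is bounded, so both theorems assert that
$Y_t$ converges in law to $F_{GUE}$.

\begin{proposition}\label{p:main}
Under \textup{(A)} or \textup{(B)},
$\displaystyle\lim_{t\to\infty}
\mathbb E\big[e^{uP_\omega(t,t-2a)}\big]=F_{GUE}(y)$.
\end{proposition}

This implies the theorems. With $\chi_t(s)=\exp(-e^{s/\eps})$, the expectation
equals $\mathbb E[\chi_t(Y_t-y)]$, and for every $\eta>0$,
\[
\chi_t(-\eta)\,\mathbb P(Y_t\le y-\eta)\le\mathbb E[\chi_t(Y_t-y)]
\le\mathbb P(Y_t\le y+\eta)+\chi_t(\eta).
\]
Since $\chi_t(-\eta)\to1$, $\chi_t(\eta)\to0$, $y$ is arbitrary and $F_{GUE}$
is continuous, the convergence in law follows.

\subsection{The determinantal formula}

The following is the only result on the model that we use. For a contour
$\gamma$ we write
\begin{equation}\label{e:fred}
\det(I-K)_{L^2(\gamma)}=1+\sum_{n\ge1}\frac{(-1)^n}{n!}
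\int_{\gamma^n}\det\big[K(v_j,v_k)\big]_{j,k=1}^n
\prod_{j=1}^n\frac{dv_j}{2\pi i}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.13]{BC17}}]\label{t:bc}
Let $\alpha,\beta>0$ and $u<0$, and let $0\le a\le t$ be integers. If $C_0$ is
a sufficiently small positively oriented circle centered at $0$, then
$\mathbb E[e^{uP_\omega(t,t-2a)}]=\det(I-K)_{L^2(C_0)}$, where
\[
K(v,v')=\frac1{2\pi i}\int_{1/2+i\R}\frac{\pi(-u)^s}{\sin\pi s}\,
\frac{g(v)}{g(v+s)}\,\frac{ds}{s+v-v'},\qquad
g(v)=\frac{\Gamma(v)^{a+1}\Gamma(\nu+v)^{t-a}}{\Gamma(\alpha+v)^t}.
\]
\end{theorem}

Let $\ell(\zeta)=\log(1+\zeta)-\zeta$. By the Weierstrass product for
$\Gamma$, for $r\ge0$,
\[
D_r(z):=\sum_{n\ge0}\ell\Big(\frac{z-\theta}{\theta+r+n}\Big)
=\log\frac{\Gamma(\theta+r)}{\Gamma(z+r)}+\Psi(\theta+r)(z-\theta).
\]
These functions are holomorphic for $\Re z>0$. Elsewhere we only use their
real parts, which do not depend on a choice of branch. Since
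$M=(a+1)\Psi(\theta)+(t-a)\Psi(\theta+\nu)-t\Psi(\theta+\alpha)$, we obtain
\begin{equation}\label{e:G}
G(z):=(-u)^{z-\theta}\frac{g(\theta)}{g(z)}
=\exp\Big(th(z)+E(z)-\frac{y(z-\theta)}{\eps}\Big),
\end{equation}
where
\[
h=pD_0+qD_\nu-D_\alpha,\qquad E=(1-\delta)D_0+\delta D_\nu.
\]
Up to an additive constant, $h$ is the phase function of \cite{BC17,OPR22}.

\subsection{Preliminary estimates}

For an expression $F(r)$ in the variable $r\ge0$, write
\[
\langle F(r)\rangle=\sum_{n\ge0}\big[pF(n)+qF(\nu+n)-F(\alpha+n)\big].
\]
Then $h(z)=\langle\ell(\frac{z-\theta}{\theta+r})\rangle$ and
$h''(z)=-\langle(z+r)^{-2}\rangle$. Clearly $h(\theta)=h'(\theta)=0$, and
\eqref{e:p} says exactly that $h''(\theta)=0$.

\begin{lemma}\label{l:concave}
\textup{(i)} We have $h''\le0$ on $(0,\theta]$ and $h''\ge0$ on
$[\theta,\infty)$.

\textup{(ii)} Let $x\ge\theta$ and $Z_r=(x+r)^{-2}$. If $f$ is concave and
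$C^1$ on $[0,Z_0]$ and $f(0)=0$, then
\[
\langle f(Z_r)\rangle\le-f'(Z_\alpha)h''(x)-pR,
\]
where $R=f(Z_\alpha)+f'(Z_\alpha)(Z_0-Z_\alpha)-f(Z_0)\ge0$.
\end{lemma}

\begin{proof}
(i) The function $\varphi(x)=-\Psi_2(x)=2\sum_{n\ge0}(x+n)^{-3}$ is a sum of
log-convex functions, hence log-convex. So
$\rho(s)=\varphi(x+s)/\varphi(\theta+s)$ is nondecreasing if $x\ge\theta$ and
nonincreasing if $x\le\theta$. We have
$h''(x)=q\int_\alpha^\nu\varphi(x+s)ds-p\int_0^\alpha\varphi(x+s)ds$.
Subtracting $\rho(\alpha)h''(\theta)=0$ gives
\[
h''(x)=q\int_\alpha^\nu(\rho(s)-\rho(\alpha))\varphi(\theta+s)\,ds
+p\int_0^\alpha(\rho(\alpha)-\rho(s))\varphi(\theta+s)\,ds,
\]
and both terms have the required sign.

(ii) Put $A_n=f'(Z_{\alpha+n})$ and $d_n=pZ_n+qZ_{\nu+n}-Z_{\alpha+n}$. Since
$f$ lies below its tangent at $Z_{\alpha+n}$,
\[
pf(Z_n)+qf(Z_{\nu+n})-f(Z_{\alpha+n})\le A_nd_n-pR\,\mathbf 1_{n=0}.
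\]
The sequence $A_n$ is bounded and nondecreasing. By (i), the tails
$T_k=\sum_{n\ge k}d_n=-h''(x+k)$ are nonpositive. Summation by parts gives
$\sum_nA_nd_n=A_0T_0+\sum_{k\ge1}(A_k-A_{k-1})T_k\le A_0T_0$.
\end{proof}

Since $\theta<1/2$, we have
\begin{equation}\label{e:quarter}
\sum_{n\ge1}\Big(\frac\theta{\theta+n}\Big)^2
\le\sum_{n\ge1}\frac1{(2n+1)^2}=\frac{\pi^2}8-1<\frac14.
\end{equation}
Let $\mu_k=\langle(\theta+r)^{-k}\rangle$, so that $\mu_2=0$,
$\mu_3=\sigma^3$, and
\begin{equation}\label{e:taylor}
h(\theta+\zeta)=\sum_{k\ge3}\frac{(-1)^{k-1}}{k}\mu_k\zeta^k,
\qquad|\zeta|<\theta.
\end{equation}

\begin{corollary}\label{c:mu}
We have $0\le\mu_k\le2p\theta^{-k}$ for $k\ge3$, and
$\sigma^3\ge p\,\theta^{-3}\alpha^2/(\theta+\alpha)^2$.
\end{corollary}

\begin{proof}
As $q(\theta+\nu+n)^{-k}\le(\theta+\alpha+n)^{-k}$, we have
$\mu_k\le p\sum_{n\ge0}(\theta+n)^{-k}$. Now \eqref{e:quarter} gives the upper
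bound. Lemma~\ref{l:concave}(ii) with $x=\theta$ and $f(Z)=-Z^{k/2}$ gives
$\mu_k\ge pR\ge0$. For $k=3$,
\[
R=\Big(\frac1\theta-\frac1{\theta+\alpha}\Big)^2
\Big(\frac1\theta+\frac1{2(\theta+\alpha)}\Big)
\ge\frac{\alpha^2}{\theta^3(\theta+\alpha)^2}.\qedhere
\]
\end{proof}

Under (A) or (B) it follows that
\begin{equation}\label{e:scale}
c\,\eps^{-3}\le tp\le C\eps^{-3},\qquad\eps\to0.
\end{equation}
For $|\zeta|\le\theta/2$ we also get
$|h(\theta+\zeta)-\sigma^3\zeta^3/3|\le Cp|\zeta|^4$, and
$|E(\theta+\zeta)|\le C|\zeta|^2$ from the series for $D_r$. Therefore
\begin{equation}\label{e:local}
th(\theta+\eps\xi)\to\xi^3/3,\qquad G(\theta+\eps\xi)\to e^{\xi^3/3-y\xi},
\end{equation}
locally uniformly in $\xi\in\mathbb C$.

\subsection{Estimates along the contours}

We begin with the vertical line.

\begin{lemma}\label{l:line}
For $z=\theta+\eps(1+is)$ with $s\in\R$, we have
$|G(z)|\,e^{-3|\Im z|}\le Ce^{-c|s|^{2/3}}$.
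\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:concave}(ii) with $f(Z)=\log(1+\eta^2Z)$. For $x\ge\theta$
and $\eta\in\R$ it gives
\begin{equation}\label{e:vertical}
\Re h(x+i\eta)-h(x)
=\frac12\Big\langle\log\Big(1+\frac{\eta^2}{(x+r)^2}\Big)\Big\rangle
\le-\frac{h''(x)}2\,\frac{\eta^2}{1+\eta^2/\theta^2}.
\end{equation}
Take $x=\theta+\eps$ and $\eta=\eps s$. By \eqref{e:local} and Cauchy's
formula, $th(x)\to1/3$ and $t\eps^2h''(x)\to2$. Hence
$t\Re h(z)\le1-\frac14\min\{s^2,\theta^2/\eps^2\}$ for large $t$. Next,
$\ell\le0$ on $[0,\infty)$ and
$\int_0^\infty\log(1+\eta^2/\tau^2)\,d\tau=\pi|\eta|$. So for all $r\ge0$,
\[
\Re D_r(z)\le\frac12\sum_{n\ge0}\log\Big(1+\frac{\eta^2}{(\theta+n)^2}\Big)
\le\log\Big(1+\frac{|\eta|}\theta\Big)+\frac{\pi|\eta|}2\le C+2|\eta|.
\]
By \eqref{e:G},
\[
|G(z)|\,e^{-3|\Im z|}
\le C\exp\big(-\tfrac14\min\{s^2,\theta^2/\eps^2\}-\eps|s|\big).
\]
To conclude, use $s^2\ge|s|^{2/3}-1$ and the arithmetic--geometric mean
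inequality $\frac13\eps^{-2}+\frac23\eps|s|\ge|s|^{2/3}$.
\end{proof}

The next lemma provides the Fredholm contour. Under (A) it is the circle
$|v|=\theta$, and the proof is in Section~\ref{s:circle}. Under (B) the proof
is in Section~\ref{s:small}.

\begin{lemma}\label{l:contour}
There are a number $0<b<\min\{\alpha,1/2\}$ and a closed piecewise $C^1$ curve
$\gamma:[-L,L]\to\mathbb C\setminus\{0\}$ of unit speed, both independent of
$t$, with the following properties.
\begin{itemize}
\item[(i)] The curve lies in the strip $-b\le\Re v\le\theta$ and has winding
number $1$ around $0$. Moreover $\gamma(0)=\theta$, $\gamma'(0)=i$ and
$|\gamma(\tau)-\theta|\ge c|\tau|$.
\item[(ii)] On $\gamma$ we have $\Re h(v)\ge cp\,(\theta-\Re v)^2$ and
$\Re E(v)\ge-C$.
\end{itemize}
\end{lemma}

For $v\in\gamma$ put $d=\theta-\Re v$. Part (ii), \eqref{e:G} and
\eqref{e:scale} give
\begin{equation}\label{e:Gv}
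|G(v)|^{-1}\le C\exp\big(-c\,\eps^{-3}d^2+|y|\,\eps^{-1}d\big)
\le C\exp\Big(\frac{y^2\eps}{4c}\Big)\le C.
\end{equation}

\subsection{Proof of Proposition \ref{p:main}}\label{s:prop}

\mbox{}\smallskip

\noindent{\bf Step 1.} We move the contours. Let $C_0$ have radius
$r_0<\min\{b,\theta,1/4\}$, and substitute $z=v+s$ in Theorem~\ref{t:bc}. For
$v,v'\in C_0$ the integrand is holomorphic in the strip $r_0<\Re z<1-r_0$. By
Stirling's formula it decays exponentially as $|\Im z|\to\infty$. Therefore
\[
K(v,v')=\frac1{2\pi i}\int_{\theta+\eps+i\R}
\frac\pi{\sin\pi(z-v)}\,\frac{G(z)}{G(v)}\,\frac{dz}{z-v'}.
\]
In the strip of Lemma~\ref{l:contour} the only pole of $g$ is $0$. For $v$ in
that strip and large $t$, we have $\Re(z-v)\in[\eps,\theta+b+\eps]\subset(0,1)$.
Thus the right-hand side is holomorphic in $v$ and in $v'$ on a neighbourhood
of the strip with $0$ removed. By Cauchy's theorem we may replace $C_0$ by
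$\gamma$ in each term of \eqref{e:fred}.

\medskip\noindent{\bf Step 2.} We pass to the limit. Put $v=\gamma(\eps w)$
and $v'=\gamma(\eps w')$ with $w,w'\in[-L/\eps,L/\eps]$, and put
$z=\theta+\eps(1+is)$. In the variables $w,w'$ the kernel becomes
\[
K_t(w,w')=\eps\gamma'(\eps w)K(v,v')
=\frac{\gamma'(\eps w)}{2\pi}\int_\R
\frac{\eps\pi}{\sin\pi(z-v)}\,\frac{G(z)}{G(v)}\,\frac\eps{z-v'}\,ds,
\]
which we extend by zero to $\R^2$. Since $\Re(z-v)$ stays in a compact subset
of $[0,1)$ and $\gamma$ is bounded,
\[
\Big|\frac\pi{\sin\pi(z-v)}\Big|\le\frac{Ce^{-3|\Im z|}}{|z-v|}.
\]
We also have $\eps\le|z-v|$ and
$c\,\eps|w|\le|v-\theta|\le|z-v|+\eps(1+|s|)$, so
\[
\frac\eps{|z-v|}\le C\,\frac{1+|s|}{1+|w|},
\]
and likewise for $v'$ and $w'$. By Lemma~\ref{l:line} and \eqref{e:Gv}, the
integrand in $K_t$ is therefore bounded by
\begin{equation}\label{e:dom}
\frac{C(1+|s|)^2e^{-c|s|^{2/3}}}{(1+|w|)(1+|w'|)}.
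\end{equation}
For fixed $w$ we have $(v-\theta)/\eps\to iw$. So \eqref{e:local} and
dominated convergence give $K_t(w,w')\to iK_\infty(iw,iw')$, where
\[
K_\infty(w,w')=\frac1{2\pi i}\int_{1+i\R}
\frac{e^{\xi^3/3-y\xi}}{e^{w^3/3-yw}}\,\frac{d\xi}{(\xi-w)(\xi-w')},
\qquad\Re w,\ \Re w'\le0.
\]
By \eqref{e:dom} and Hadamard's inequality,
\[
\big|\det[K_t(w_j,w_k)]_{j,k=1}^n\big|
\le C^nn^{n/2}\prod_{j=1}^n(1+|w_j|)^{-2}.
\]
The right-hand side is integrable on $\R^n$, and
$\sum_nC^nn^{n/2}/n!<\infty$ for every $C$. Dominated convergence in
\eqref{e:fred} now yields
\[
\lim_{t\to\infty}\mathbb E\big[e^{uP_\omega(t,t-2a)}\big]
=\det(I-K_\infty)_{L^2(i\R)}.
\]

\medskip\noindent{\bf Step 3.} We identify the limit. If
$|\arg w|=\pi/2+\phi$ with $0\le\phi\le\pi/6$, then
\[
\Re(-w^3/3+yw)\le-\tfrac13|w|^3\sin3\phi+|y||w|\sin\phi
\le\big(|y||w|-\tfrac13|w|^3\big)\sin\phi\le C.
\]
In these two sectors the integrands of the Fredholm series are thus
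holomorphic and $O(|w_j|^{-2})$ in each variable $w_j$. Hence we may rotate
$i\R$ to $W$. Expand the $n$-th determinant as a sum over permutations
$\varpi$. In the factor $K_\infty(w_j,w_{\varpi(j)})$, write
\[
\frac1{\xi_j-w_{\varpi(j)}}=\int_0^\infty e^{-s_j(\xi_j-w_{\varpi(j)})}\,ds_j.
\]
All the integrals converge absolutely. By \eqref{e:airy}, integration over
$\xi_j$ and $w_j$ produces the factor $K_{Ai}(y+s_j,y+s_{\varpi^{-1}(j)})$.
Summing over $\varpi$, we obtain the $n$-th term of the Fredholm series of
$\det(I-K_{Ai})_{L^2(y,\infty)}=F_{GUE}(y)$. \qed

\subsection{Proof of Lemma \ref{l:contour} under (A)}\label{s:circle}

Take $\gamma(\tau)=\theta e^{i\tau/\theta}$, $L=\pi\theta$ and $b=\theta$.
Part (i) is clear. Let $|v|=\theta$, and set
\[
\lambda=\frac{|v-\theta|^2}{\theta^2}=\frac{2(\theta-\Re v)}\theta\in[0,4],
\qquad m_r=\frac\theta{\theta+r}.
\]
The number $\zeta=(v-\theta)/(\theta+r)$ satisfies $|\zeta|^2=\lambda m_r^2$
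and $\Re\zeta=-\lambda m_r/2$. The terms of $E$ have $r=0$ or
$r\ge\min\{1,\alpha_0\}$. For these, $|1+\zeta|=|v+r|/(\theta+r)\ge c$, and so
$|\Re\ell(\zeta)|\le Cm_r^2$. Hence $|\Re E(v)|\le C$.

It remains to bound $\Re h$. From $|1+\zeta|^2=1-\lambda m_r(1-m_r)$ we get
\[
2\Re\ell(\zeta)=\lambda m_r^2-\Lambda(m_r),\qquad
\Lambda(m):=-\log\big(1-\lambda m(1-m)\big)-\lambda m(1-m).
\]
Since $\langle m_r^2\rangle=\theta^2\mu_2=0$, it follows that
$2\Re h(v)=-\langle\Lambda(m_r)\rangle$. The key point is that $m_0=1$ and
$\Lambda(1)=0$. Thus the term $r=0$ drops out of
$\langle\Lambda(m_r)\rangle$, but it contributes $p$ to $\langle m_r^2\rangle$.
After a shift of the index, the two identities read
\begin{align}
q\sum_{n\ge0}\big[\Lambda(m_{\alpha+n})-\Lambda(m_{\nu+n})\big]
-p\sum_{n\ge0}\big[\Lambda(m_{1+n})-\Lambda(m_{\alpha+n})\big]
&=2\Re h(v),\label{e:two}\\
q\sum_{n\ge0}\big[m_{\alpha+n}^2-m_{\nu+n}^2\big]
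&=p(1+\Delta),\label{e:mass}
\end{align}
where $\Delta=\sum_{n\ge0}[m_{1+n}^2-m_{\alpha+n}^2]$.

We compare the two identities using
\[
\frac{d\Lambda}{d(m^2)}=\frac{\lambda^2}2S(m),\qquad
S(m)=\frac{(1-m)(1-2m)}{1-\lambda m(1-m)}.
\]
All the arguments of $\Lambda$ in \eqref{e:two} lie in
$J=[0,\max\{m_\alpha,1/3\}]$. Let $S_-$ and $S_+$ be the minimum and maximum
of $S$ on $J$. As $m_\alpha\le m_{\alpha_0}<1/2$, we have $S_-\ge c$. By
\eqref{e:mass}, the first term of \eqref{e:two} is at least
$\frac12\lambda^2pS_-(1+\Delta)$.

If $\alpha\le1$, the second sum in \eqref{e:two} is nonpositive, because
$\Lambda$ is nondecreasing on $J$. Also
$1+\Delta=\sum_{n\ge0}[m_n^2-m_{\alpha+n}^2]\ge1-m_\alpha^2\ge3/4$. Hence
$2\Re h(v)\ge\frac38\lambda^2pS_-$.

If $\alpha>1$, then $J=[0,1/3]$, and $0\le\Delta<1/4$ by \eqref{e:quarter}.
The second sum in \eqref{e:two} is at most $\frac12\lambda^2S_+\Delta$. We
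claim that $S_+\le\frac92S_-$. Let $0\le m\le m'\le1/3$. The numerator of $S$
lies in $[2/9,1]$ and its denominator is nonincreasing, so
$S(m)\le\frac92S(m')$. On the other hand,
\[
S(m)=\frac{1-m}{1-2m}\cdot\frac{1-4m(1-m)}{1-\lambda m(1-m)}.
\]
The first factor lies in $[1,2]$, and the second is nonincreasing because
$\lambda\le4$. So $S(m')\le2S(m)$, which proves the claim. Consequently
\[
2\Re h(v)\ge\tfrac12\lambda^2pS_-\big(1+\Delta-\tfrac92\Delta\big)
\ge\tfrac1{16}\lambda^2pS_-.
\]
In both cases $\Re h(v)\ge cp\lambda^2$, which gives (ii). \qed

\medskip
This completes the proof of Theorem~\ref{t:two}, and of Theorem~\ref{t:one}
for $\theta<\min\{1/2,\alpha\}$.

\section{Small values of $\alpha$}\label{s:small}

Here we prove Lemma~\ref{l:contour} under (B), with $b=\alpha/2$. This section
is not needed for the range of parameters in \cite{OPR22}. Let $H=\Re h$, and
consider the half-strip
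\[
Q=\{z:-\alpha/2\le\Re z\le\theta,\ \Im z\ge0\}.
\]
The function $H$ is harmonic and nonconstant in the interior of $Q$. It is
continuous on $Q\setminus\{0\}$ and tends to $-\infty$ at $0$. We need three
more facts.

\smallskip
(a) \emph{$H\le0$ on $(0,\theta]$ and on the right side of $Q$.} The first
bound follows from Lemma~\ref{l:concave}(i) and $h(\theta)=h'(\theta)=0$. The
second is \eqref{e:vertical} with $x=\theta$.

\smallskip
(b) \emph{$H(z)\to-\infty$ as $z\to\infty$ in $Q$.} Stirling's formula gives
$H(z)=(p\alpha-q\beta)\log|z|+O(1)$. We have $p\alpha<q\beta$, because
$\Psi_1$ is decreasing and strictly convex, and
\[
p\,[\Psi_1(\theta)-\Psi_1(\theta+\alpha)]
=q\,[\Psi_1(\theta+\alpha)-\Psi_1(\theta+\nu)].
\]

\smallskip
(c) \emph{$H$ decreases as one goes up the left side of $Q$.} For
$z=-\alpha/2+i\eta$ with $\eta>0$, we have
$\partial_\eta H=\eta\langle|z+r|^{-2}\rangle$. The term $n=0$ of this sum is
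negative, since $|z|=|z+\alpha|<|z+\nu|$. The other terms add up to
$\langle f((x+r)^{-2})\rangle$, where $x=1-\alpha/2\ge\theta$ and
$f(Z)=Z/(1+\eta^2Z)$. This is nonpositive by Lemma~\ref{l:concave}.

\smallskip
By \eqref{e:taylor},
$H(\theta+i\tau-\kappa\tau^2)=(\kappa\sigma^3-\mu_4/4)\tau^4+O(\tau^5)$ as
$\tau\to0$. Fix $\kappa>\mu_4/(4\sigma^3)$. For small $\tau_0>0$, the arc
$\mathcal A=\{\theta+i\tau-\kappa\tau^2:0<\tau\le\tau_0\}$ lies in the
interior of $Q$, and $H(v)\ge c(\theta-\Re v)^2>0$ on $\mathcal A$.

Let $U$ be the component of $\{z\in Q:H(z)>0\}$ that contains $\mathcal A$. It
is relatively open in $Q$, and it is bounded by (b). The maximum of $H$ on
$\overline U$ is positive, so it is attained at a point $z_0\in U$. By the
maximum principle, $z_0\in\partial Q$. By (a), $z_0$ lies in $[-\alpha/2,0)$
or on the left side of $Q$. In the second case, (c) shows that $U$ contains
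the segment from $z_0$ to $-\alpha/2$. In either case, a polygonal path in $U$
joins the end of $\mathcal A$ to a point of $[-\alpha/2,0)$.

Let $\gamma$ start at $\theta$, follow $\mathcal A$ and then this path, and
return to $\theta$ along their mirror image in the real axis. Parametrize it
by arc length with $\gamma(0)=\theta$ and
$\gamma(-\tau)=\overline{\gamma(\tau)}$. Its upper half runs in
$Q\setminus\{0\}$ from the positive to the negative real axis, so $\gamma$
winds once around $0$. The polygonal part is a compact subset of $U$. It
therefore stays away from $\theta$, and $H\ge c$ on it. Finally, $\Re D_0$ and
$\Re D_\nu$ are continuous on $\gamma$, so $\Re E$ is bounded there. This
proves (i) and (ii) of Lemma~\ref{l:contour}, and completes the proof of
Theorem~\ref{t:one}. \qed

\end{document}
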